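\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Linked searches: exact $\chi^2$ minimization without enumeration for HEP analysis description languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an exact evaluation method for the optimization operator of the CutLang analysis description language. Testing every assignment of $n$ jets takes $\Theta(n^6)$ operations in the standard top pair example, and $\Theta(n^{12})$ for four top quarks. The method finds the same minimum in $O(n^3\log n)$ operations on every event, for any fixed number of top quarks constrained to a common, unspecified mass. This follows from a general theorem on objectives whose parts are coupled along a tree, and a lower bound shows that the theorem is optimal when the coupled variables are arbitrary user functions. In a model with independently distributed additional jets, the expected cost for two, three or four top quarks falls to $O(n^{5/3+\delta})$ for every $\delta>0$, which is less than the number of jet pairs. We describe the class of objectives, prove the bounds, and apply them to top quark reconstruction. The results are theoretical, and no implementation is reported.
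\end{abstract}

\section{Introduction}

Many analyses at the Large Hadron Collider must decide which reconstructed objects came from which decay. An analysis description language (ADL) lets the physicist state this as an objective to be minimized and leaves the search to the interpreter. CutLang~\cite{cl1,cl} provides such an operator, and Unel, Sekmen and Toon demonstrate it on all-hadronic top pairs~\cite{cl}. The operator is retained in CutLang v2~\cite{cl2}, and the language remains in use for analysis preservation~\cite{pres}.

A short declaration can hide a large search. For $k\ge2$ hadronic top quarks with a common but unspecified mass, the objective is
\begin{equation}\label{eq:chi}
\chi^2=\sum_{i=1}^k\frac{(m(W_i)-m_W)^2}{\sigma_W^2}+\sum_{i<j}\frac{(m(T_i)-m(T_j))^2}{\sigma_t^2},
\end{equation}
where the $T_i$ are disjoint jet triples and $W_i\subset T_i$ is a pair. The example of~\cite{cl} is the case $k=2$. Even after symmetries are removed, $n$ jets admit $n!/[(n-3k)!\,2^kk!]$ assignments. This is $18\,900$ for a top pair among 10 jets, and more than $10^8$ for four tops among 14.

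To our knowledge, the exact methods used in HEP test all assignments, as KLFitter does for its likelihood~\cite{klf}; see also the 2026 overview in~\cite{pairton}. The double-step algorithm of~\cite{cl} is cheaper but need not minimize \eqref{eq:chi}. Neural methods such as SPANet~\cite{spanet}, HyPER~\cite{hyper} and Pairton~\cite{pairton} avoid enumeration and identify the true decay more often than traditional methods. However, they require training and do not minimize an objective declared by the user. They therefore cannot be used to execute a preserved analysis that specifies one.

In this note, we show that an interpreter can avoid enumeration and still return exactly what the analysis declares. The exponent of the running time is then set by the size of one decay and is independent of the number of decays. We prove a general worst-case bound (Theorem~\ref{th:main}), a matching lower bound (Theorem~\ref{th:lower}), and faster bounds for \eqref{eq:chi} on individual and on random events (Theorems~\ref{th:prune} and~\ref{th:avg}).

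\section{Linked searches, the language}

Our construction draws on several lines of work outside HEP. If the top mass is fixed, the objective is a sum over separate candidates and the search is a weighted set packing problem. It then yields to representative sets~\cite{monien} or colour coding~\cite{ayz}, and colour coding is also used for distinctness constraints in database queries~\cite{koutris}. The closest precedents for coupled objectives are the relaxed tree decompositions of Abo Khamis et al.~\cite{faq}, which allow additive inequalities between neighbouring parts, and the tree models of Felzenszwalb and Huttenlocher~\cite{fh}, which treat quadratic couplings by lower envelopes. The former do not cover the cross term $m(T_1)m(T_2)$ in a minimization, and the latter do not enforce disjointness. Writing a variance as a minimum over a free parameter is also standard~\cite{katoh}. We combine these tools. What we have not found in earlier work are the resulting bounds for coupled, disjoint candidates and the analysis of random events.

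No new syntax is needed. We give an optimization command the following meaning.
\begin{description}
\item[Slots and assignments:] Each undetermined particle, written in CutLang with a negative index, is a \emph{slot}. An \emph{assignment} $a$ maps the slots $1,\dots,s$ injectively to the objects $0,\dots,n-1$, where $n\ge s$.
\item[Objective:] The command minimizes a function $F(a)$ with values in $\mathbb R\cup\{+\infty\}$. For \texttt{cmd expr $\sim$= 0} with a non-negative expression, $F$ is that expression. The value $+\infty$ excludes wrong particle types, objects already in use and candidates failing a cut.
\item[Result:] The result is the minimizing assignment, with ties resolved in favour of the lexicographically smallest $(a(1),\dots,a(s))$. The command fails if no value is finite.
\end{description}

A \emph{plan} for the command is a rooted tree with the following data.
\begin{description}
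\item[Bags:] Each node $b$ has a set $S_b$ of slots. The nodes containing any given slot form a non-empty connected subtree. The \emph{width} of the plan is $w=\max_b|S_b|$.
\item[Local terms:] Each node has an arbitrary function $f_b$ of the objects in its bag. External user functions are allowed.
\item[Links:] The children of each node $b$ are divided into groups. All children $b_1,\dots,b_j$ of one group meet $S_b$ in the same set $D$, which may be empty. The group carries one \emph{link} term. It depends on a real variable $x_0$ computed from $S_b$ and on one real variable $x_i$ computed from each $S_{b_i}$. These variables are also arbitrary functions.
\end{description}
The objective $F$ must equal the sum of all local terms and links. Links are of two kinds.
\begin{description}
\item[Spread links:] For positive constants $\alpha_i$, the term is
\begin{equation}\label{eq:spread}
\min_{\mu\in\mathbb R}\ \sum_{i=0}^j\alpha_i(x_i-\mu)^2 .
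\end{equation}
Taking all $x_i=0$ expresses the absence of a coupling.
\item[Formula links:] Here $j=1$, and the term is any fixed semialgebraic function $\psi(x_0,x_1)$, possibly taking the value $+\infty$. This includes every formula built from arithmetic, rational powers, \texttt{abs}, comparisons, logical operators and the ternary operator. Examples are the mass asymmetry $|x_0-x_1|/(x_0+x_1)$ and a cut on $|x_0-x_1|$.
\end{description}
Every command has a plan with a single bag, for which enumeration can be kept. The gain comes from plans with $w<s$. Since
\[
\sum_{i<j}(x_i-x_j)^2=k\min_\mu\sum_i(x_i-\mu)^2
\]
for $k$ numbers, \eqref{eq:chi} has a plan of width 3 for every $k$. It has one bag per top quark, the $W$ terms as local terms, and one spread link with $\alpha_i=k/\sigma_t^2$. An ordinary tree decomposition would need all $3k$ slots in one bag, because every two slots occur together in some term.

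\section{Linked searches, the runtime interpreter}

The plan is fixed before the event loop, and hidden constants may depend on it. We count exact real operations, and one evaluation of a local term or link variable has unit cost. For formula links we also assume, as is usual in computational geometry, that real roots of polynomials of bounded degree can be computed and compared at unit cost.

For each node, let $L_b$ be a list of tuples of distinct objects for $S_b$ that includes all tuples with finite $f_b$. Let $N$ be the total length of the lists. Listing all tuples gives $N=O(n^w)$.

\begin{theorem}\label{th:main}
Given the lists, the result of the command can be computed deterministically in $O((N+n)\log n)$ operations if all links are spread links, and in $O((N+n)\log^3 n)$ operations in general. In particular, a plan of width $w$ costs $O(n^w\log n)$ or $O(n^w\log^3n)$ operations, respectively, for any fixed number of slots.
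\end{theorem}

We first evaluate a single link. In the two lemmas, an \emph{entry} $(x,v)$ consists of a link variable and a finite cost, and $\ell$ is the total number of entries and queries.

\begin{lemma}\label{le:spread}
Consider $j$ non-empty lists of entries, each sorted by $x$, and a sorted list of queries $y$. The values
\[
R(y)=\min_{(x_1,v_1),\dots,(x_j,v_j)}\ \min_\mu\Big[\alpha_0(y-\mu)^2+\sum_{i=1}^j\big(v_i+\alpha_i(x_i-\mu)^2\big)\Big],
\]
where one entry is taken from each list, can be computed for all queries in $O(\ell)$ operations.
\end{lemma}

\begin{proof}
Let $g_i(\mu)$ be the minimum of $v+\alpha_i(x-\mu)^2$ over list $i$. Among entries with equal $x$, keep the cheapest. Two remaining parabolas with $x<x'$ cross exactly once, at
\begin{equation}\label{eq:cross}
\mu=\frac{x+x'}2+\frac{v'-v}{2\alpha_i(x'-x)},
\end{equation}
and the one centred at $x'$ is lower to the right of the crossing. Hence the minimizing $x$ is non-decreasing in $\mu$. Insert the parabolas into a stack in order of $x$. Before each insertion, remove the top parabola as long as the new one overtakes it no later than the start of its interval. Each parabola is inserted once and removed at most once, so this builds $g_i$ in linear time.

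Merge the breakpoints of $g_1,\dots,g_j$. This gives $O(\ell)$ intervals, on each of which the minimizing entries are fixed. Put $A=\sum_{i=1}^j\alpha_i$. For the entries of the $p$th interval,
\[
\sum_{i=1}^j\big(v_i+\alpha_i(x_i-\mu)^2\big)=u_p+A(z_p-\mu)^2,
\]
where $z_p=\sum_i\alpha_ix_i/A$ and $u_p=\sum_i(v_i+\alpha_i(x_i-z_p)^2)$. This parabola is at least $\sum_ig_i$ everywhere, with equality on its own interval. Thus $\sum_ig_i(\mu)=\min_p[u_p+A(z_p-\mu)^2]$. Exchanging the minima and minimizing over $\mu$ gives
\[
R(y)=\min_p\Big[u_p+\frac{\alpha_0A}{\alpha_0+A}(y-z_p)^2\Big].
\]
Every $x_i$ is non-decreasing in $p$, so the $z_p$ are already sorted. One more stack pass builds this envelope, and a merge with the queries evaluates it.
\end{proof}

\begin{lemma}\label{le:formula}
For a fixed formula link $\psi$, one list of entries and a sorted list of queries $y$, an entry minimizing $v+\psi(y,x)$ can be found for all queries in $O(\ell\log^2(\ell+1))$ operations. Ties can be resolved by any given ranking of the entries.
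\end{lemma}

\begin{proof}
For two entries, the set of $y$ at which the first is preferred is defined by a semialgebraic formula of bounded size. It is therefore a union of boundedly many points and intervals, computable in constant time. So the preference between two entries changes at most $\kappa$ times along the real line, with $\kappa$ depending only on $\psi$.

The sequence of winners, with consecutive repetitions merged, thus has no alternation of two entries of length $\kappa+2$. By Szemer\'edi's bound~\cite{sz}, such a sequence on $\ell$ symbols has length $O(\ell\log^*\ell)$. Following~\cite{atallah}, compute the winners recursively for the two halves of the list, overlay the two subdivisions of the line, and compare the two winners in each cell. Each level of the recursion costs $O(\ell\log^*\ell)$, and there are $O(\log\ell)$ levels. Finally, merge with the queries.
\end{proof}

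\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Distinctness.} Naor, Schulman and Srinivasan~\cite{nss} construct, for fixed $s$ and in time $O(n\log n)$, a family of $O(\log n)$ maps from the $n$ objects to $\{1,\dots,s\}$ such that each $s$-element set is mapped injectively by some member. Compose these maps with all permutations of $\{1,\dots,s\}$. We obtain $O(\log n)$ colourings such that every assignment $a$ satisfies
\begin{equation}\label{eq:colour}
h(a(i))=i\quad\text{for all slots } i
\end{equation}
for at least one colouring $h$.

For a given $h$, keep only the tuples that obey \eqref{eq:colour} on their bag. Choose one kept tuple per node, agreeing with its parent's tuple on shared slots. By connectedness, these tuples define a single map on all slots. By \eqref{eq:colour}, this map is injective. Conversely, every assignment of finite cost arises in this way for some $h$. It therefore suffices to minimize over such choices for each colouring and take the best value.

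\emph{One colouring.} For a kept tuple $\tau\in L_b$, let $V_b(\tau)$ be the minimum total of the terms in the subtree of $b$, given $\tau$. Subtrees of different children share slots only within $S_b$. Hence
\begin{equation}\label{eq:dp}
V_b(\tau)=f_b(\tau)+\sum_{\text{groups at }b}\ \min_{\tau_1,\dots,\tau_j}\Big[\mathrm{link}(\tau,\tau_1,\dots,\tau_j)+\sum_{i=1}^jV_{b_i}(\tau_i)\Big],
\end{equation}
where $\tau_i$ runs over the kept tuples of $b_i$ that agree with $\tau$ on $D$. We evaluate \eqref{eq:dp} from the leaves upwards, discarding tuples of infinite value. An empty minimum is $+\infty$. For each fixed assignment of $D$, the minimum is an instance of Lemma~\ref{le:spread} or~\ref{le:formula}. The parent tuples supply the queries, and the child tuples supply the entries $(x_i,V_{b_i}(\tau_i))$. The answer for this colouring is the least value at the root.

\emph{Cost.} Before the loop over colourings, sort a copy of each list for each link in which it takes part, first by the restriction to $D$ and then by the link variable. This costs $O(N\log n)$ once. Discarding tuples preserves the order, and a linear merge identifies the instances belonging to each assignment of $D$. Their total size is $O(N)$. One colouring therefore costs $O(N)$ with spread links and $O(N\log^2n)$ in general. Multiplying by $O(\log n)$ gives the bounds.

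\emph{Ties and output.} Add $\epsilon\sum_ia(i)n^{s-i}$ to $F$, placing the $i$th summand in the highest bag that contains slot $i$. For sufficiently small $\epsilon>0$, the unique minimizer is the required assignment. All costs and all breakpoints \eqref{eq:cross} are affine in $\epsilon$, because they are only added and multiplied by quantities independent of $\epsilon$. We store them as pairs of coefficients and compare them lexicographically. In Lemma~\ref{le:formula}, the coefficient of $\epsilon$ supplies the ranking. The finitely many comparisons agree with those for all sufficiently small real $\epsilon>0$. The coefficient of $\epsilon$ in the final minimum, written in base $n$, is the assignment.
\end{proof}

The bound for spread links cannot be improved, even by its logarithm, by an interpreter that accepts arbitrary user functions. We use the algebraic computation tree model, which allows arithmetic, square roots and comparisons.

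\begin{theorem}\label{th:lower}
Fix $k\ge2$ and $r\ge1$. Let $x$ be a real function on the $r$-element sets of objects, supplied as a table. Deciding whether the minimum of $\sum_{i<j}(x(T_i)-x(T_j))^2$ over $k$ disjoint $r$-element sets is zero requires $\Omega(n^r\log n)$ operations in the worst case.
\end{theorem}

\begin{proof}
Take $k$ disjoint blocks of $\lfloor n/k\rfloor$ objects. Each has $\ell=\Theta(n^r)$ subsets of size $r$. In each of the first $k-1$ blocks, give these subsets the values $2,4,\dots,2\ell$. In the last block, give them variable values $y_1,\dots,y_\ell$. Give all other $r$-element sets distinct negative values. Let $Y\subset\mathbb R^\ell$ be the set of $y$ for which the minimum is positive.

Every permutation of $(1,3,\dots,2\ell-1)$ lies in $Y$, since no value then occurs $k$ times. On any continuous path between two different permutations, some $y_i$ passes through an even value between $2$ and $2\ell$. At that point each block contains a subset with this value, so the minimum is zero. Thus $Y$ has at least $\ell!$ connected components. Ben-Or's theorem~\cite{benor} states that deciding membership in a subset of $\mathbb R^\ell$ with $Q$ components needs depth at least $c_1\log Q-c_2\ell$, for absolute positive constants $c_1,c_2$. This gives $\Omega(\ell\log\ell)$.
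\end{proof}

\section{Pruning framework and tools}

For the objective \eqref{eq:chi}, many jet triples need never be formed. Let
\[
\omega(P)=(m(P)-m_W)^2/\sigma_W^2
\]
for a jet pair $P$, and let $K(u)$ be the number of pairs with $\omega(P)\le u$. The stopping rule below is of the kind used in threshold algorithms~\cite{fagin}.

\begin{theorem}\label{th:prune}
On every event with $n\ge3k$ jets, the minimizer of \eqref{eq:chi} can be found in
\[
O\big(n^2+K(\chi^2_{\min})\,n\log n\big)\subseteq O(n^3\log n)
\]
operations, without prior knowledge of $\chi^2_{\min}$.
\end{theorem}

\begin{proof}
Put all pairs in a heap ordered by $\omega$, at cost $O(n^2)$. For $K=1,2,4,\dots$, retain the best $K$ pairs and apply Theorem~\ref{th:main} with only these as $W$ candidates. The lists have total length $O(Kn)$. Stop when no pair is left out, or when the minimum found is strictly below the smallest $\omega$ left out.

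All terms of \eqref{eq:chi} are non-negative. So, at stopping, no assignment using an omitted pair can beat or tie the result. Conversely, the rule is met as soon as $K\ge K(\chi^2_{\min})$. The costs $O(Kn\log n)$ of the rounds form a geometric series.
\end{proof}

To see how many pairs are needed, consider an event with a fixed number $n_0$ of arbitrary jets, for example those of the hard process. The other $n-n_0$ jets, which we call \emph{random}, are independent of them and of each other, and follow a common law that does not depend on $n$. We make three assumptions, where $q$ and $q'$ denote the four-momenta of two random jets.
\begin{description}
\item[(a) Bounded energies:] All masses of two or three jets are at most $M$.
\item[(b) Finite resolution:] For every fixed $p$ that is a sum of one or two possible jet momenta, $m(p+q)$ has a density bounded by $C$.
\item[(c) Populated $W$ window:] There are $c>0$ and $0<t_0\le M$ such that $\Pr(|m(q+q')-m_W|\le t)\ge ct$ for $0<t\le t_0$.
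\end{description}
Energy smearing of massive jets is enough for (b). Suppose $q=\lambda q_0$ with $m(q_0)\ge m_0>0$, where $\lambda>0$ is independent of $q_0$ and has density at most $\phi$. The reversed Cauchy--Schwarz inequality gives
\[
\frac{d}{d\lambda}m(p+\lambda q_0)=\frac{(p+\lambda q_0)\cdot q_0}{m(p+\lambda q_0)}\ge m_0,
\]
so $C=\phi/m_0$ will do. Condition (c) holds if the dijet mass density is bounded away from zero near $m_W$.

\begin{theorem}\label{th:avg}
Under (a)--(c), for every fixed $k\ge2$:
\begin{enumerate}
\item[(i)] $\mathbb E\,K(4\chi^2_{\min}+n^{-4})=O(n^{1-1/(k-1)})$, which is $O(1)$ for top pairs;
\item[(ii)] the algorithm of Theorem~\ref{th:prune} has expected cost $O(n^2)$;
\item[(iii)] for every $\delta>0$, the exact minimizer can be found at expected cost $O(n^{5/3+\delta}+n^{2-1/(k-1)}\log^2n)$, which is $O(n^{5/3+\delta})$ for $k\le4$.
\end{enumerate}
\end{theorem}

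\begin{proof}
Put $\gamma=k/(k-1)\in(1,2]$, and let $X_n$ be the square root of the minimum of \eqref{eq:chi} over $n$ random jets. We first show that $\mathbb EX_n=O(n^{-\gamma})$.

\emph{First moment.} Take $3k$ disjoint classes of $\nu\ge1$ random jets, one class for each slot. Put $t=t_0\nu^{-\gamma}$, and divide $[0,M]$ into $B=\lceil M/t\rceil\le2M/t$ equal bins. Call a choice of one jet per class \emph{good} if all $k$ pair masses are within $t$ of $m_W$ and all $k$ triple masses lie in the same bin. A good choice has $\chi^2\le c_3^2t^2$, with $c_3^2=k/\sigma_W^2+\binom k2/\sigma_t^2$.

Let $p_\beta$ be the probability that one triple passes the $W$ window and has its mass in bin $\beta$. By (c), $\sum_\beta p_\beta\ge ct$. By convexity, a choice is good with probability $\sum_\beta p_\beta^k\ge(ct)^k/B^{k-1}$. Since $\nu^kt^{k-1}=t_0^{k-1}$, the number $Z$ of good choices satisfies
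\begin{equation}\label{eq:first}
\mathbb EZ\ge\nu^{3k}(ct)^k(t/2M)^{k-1}=(c\nu^2t)^k\,(t_0/2M)^{k-1}.
\end{equation}

\emph{Second moment.} Fix one choice and condition on its $3k$ momenta. Call a slot of a second choice \emph{new} if it holds a different jet. Jets in new slots are independent and retain their original law. Put $\theta=2Ct$.

Reveal the $W$ jets of the second choice first. By (b), each pair with a new slot passes its window with probability at most $\theta$, independently of the other pairs. For each top there are at most $\nu^2$ such pairs, and one pair with no new slot.

Next suppose that $d$ of the $k$ third jets are new. If $d<k$, one triple mass is already determined and fixes the bin. By (b), the $d$ new jets all put their triples in that bin with probability at most $\theta^d$. If $d=k$, reveal one of them first, which gives the bound $\theta^{k-1}$. There are at most $\binom kd\nu^d$ ways to choose $d$ new third jets. The conditional expectation of $Z$ is therefore at most
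\[
\Lambda=(1+\nu^2\theta)^k\big[(1+\nu\theta)^k+\nu^k\theta^{k-1}\big].
\]
We have $\nu t\le t_0\le\nu^2t$ and $\nu^kt^{k-1}=t_0^{k-1}$, so $\Lambda=O((\nu^2t)^k)$. Summing over the first choice gives $\mathbb EZ^2\le\Lambda\,\mathbb EZ$. With \eqref{eq:first},
\[
\Pr(Z>0)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge\frac{\mathbb EZ}{\Lambda}\ge\rho
\]
for a constant $\rho>0$ independent of $\nu$.

\emph{Amplification.} For $1\le g\le G=\lfloor n/(3k)\rfloor$, form $g$ disjoint copies of this construction, with $\nu=\lfloor n/(3kg)\rfloor\ge n/(6kg)$. The copies are independent, so
\[
\Pr(X_n>\xi_g)\le(1-\rho)^g,\qquad \xi_g=c_3t_0(6kg/n)^\gamma .
\]
By (a), $X_n$ is bounded by a constant $X_{\max}$. Hence
\[
\mathbb EX_n\le\xi_1+\sum_{g=1}^{G-1}\xi_{g+1}(1-\rho)^g+X_{\max}(1-\rho)^G=O(n^{-\gamma}).
\]

\emph{Part (i).} Let $P$ be a pair containing a random jet. Let $X'$ be the square root of the minimum over the random jets outside $P$. Then $\chi^2_{\min}\le X'^2$, the variable $X'$ is independent of $P$, and $\mathbb EX'=O(n^{-\gamma})$. By (b),
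\[
\Pr\big(\omega(P)\le4\chi^2_{\min}+n^{-4}\big)\le2C\sigma_W\,(2\,\mathbb EX'+n^{-2})=O(n^{-\gamma}).
\]
Sum over these pairs and add the $\binom{n_0}2$ pairs with no random jet. The result is $O(n^{2-\gamma})$, and $2-\gamma=1-1/(k-1)$.

\emph{Part (ii).} Theorem~\ref{th:prune} and (i) give $O(n^2+n^{3-\gamma}\log n)$, which is $O(n^2)$ because $\gamma>1$.

\emph{Part (iii).} Map each jet momentum $q$ to the point $(q,q^2)\in\mathbb R^5$. For a fixed jet $p$, the squared mass $p^2+2p\cdot q+q^2$ is an affine function of this point. The partners of $p$ with $\omega\le u$ are therefore the points in a slab. Within a bounding box, a slab is a union of boundedly many simplices.

Chazelle, Sharir and Welzl~\cite{csw} show that for $n$ points in $\mathbb R^5$, $n<S<n^5$ and any $\eta>0$, preprocessing in time $O(S^{1+\eta})$ allows the points in a simplex to be reported in time $O(n^{1+\eta}/S^{1/5})$ plus their number. With $S=n^{5/3}$, all pairs with $\omega\le u$ can be listed in $O(n^{5/3+2\eta}+K(u))$ operations.

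For $u=n^{-4},4n^{-4},16n^{-4},\dots$, list these pairs and apply Theorem~\ref{th:main} to them. Stop when the minimum found is at most $u$. At that point every global minimizer uses only listed pairs, so the result is exact. The rule is met once $u\ge\chi^2_{\min}$, so the last threshold is at most $4\chi^2_{\min}+n^{-4}$. By (a), there are $O(\log n)$ rounds. A round costs $O(n^{5/3+2\eta}+(K(u)+1)\,n\log n)$. Part (i) with $\eta<\delta/2$ completes the proof.
\end{proof}

\section{An example physics analysis}

The top pair analysis of~\cite{cl} can be executed with its description file unchanged. On an event passing the preselection, the single-step algorithm proceeds as follows:
\begin{itemize}
\item Read the objective as a plan with two bags and one spread link (see Table~\ref{tab:plan}).
\item Retain the jet pairs closest to the $W$ mass and combine each with the remaining jets.
\item For each colouring, match the two lists of top candidates using Lemma~\ref{le:spread}.
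\item Double the number of retained pairs until the rule of Theorem~\ref{th:prune} certifies the minimum.
\item Apply the subsequent mass and angular cuts, and fill the histograms.
\end{itemize}
Whenever the minimum is unique up to the symmetries of the decay, the selected jets are those that exhaustive search would select.

\begin{table}[h]
\centering
\caption{The plan for the single-step search of~\cite{cl}}\label{tab:plan}
{\small
\begin{tabular}{|c|p{7.2cm}|l|}\hline
Step & Explanation & Expression in CutLang\\\hline\hline
1 & the root bag holds the three slots of one top & \texttt{WH1 JET\_-2}\\\hline
2 & the child bag holds those of the other top & \texttt{WH2 JET\_-4}\\\hline
3 & local term of the root & \texttt{((mWH1-80.4)/2.1)\textasciicircum2}\\\hline
4 & local term of the child & \texttt{((mWH2-80.4)/2.1)\textasciicircum2}\\\hline
5 & spread link with $\alpha_0=\alpha_1=2/4.2^2$ and $D=\emptyset$ & \texttt{((mTopH1-mTopH2)/4.2)\textasciicircum2}\\\hline
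\end{tabular}}
\end{table}

The double-step algorithm consists of a search of width 2 followed by one of width 1. Four top quarks need only two more children in the spread link of Table~\ref{tab:plan}, with the weights adjusted. Three dijet resonances of a common mass give a plan of width 2. Table~\ref{tab:cost} collects the bounds. On random events, the exact single-step search is asymptotically cheaper than the first step of the double-step algorithm performed by enumeration.

\begin{table}[h]
\centering
\caption{Operations per event with $n$ jets. The last column assumes (a)--(c).}\label{tab:cost}
{\small
\begin{tabular}{|p{6.3cm}|c|c|c|}\hline
Search & Enumeration & Worst case here & Expected here\\\hline\hline
top pair, single-step & $\Theta(n^6)$ & $O(n^3\log n)$ & $O(n^{5/3+\delta})$\\\hline
top pair, double-step & $\Theta(n^4)$ & $O(n^2\log n)$ & --\\\hline
top pair, any formula link between the masses & $\Theta(n^6)$ & $O(n^3\log^3n)$ & --\\\hline
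four tops of a common mass & $\Theta(n^{12})$ & $O(n^3\log n)$ & $O(n^{5/3+\delta})$\\\hline
three dijet resonances of a common mass & $\Theta(n^6)$ & $O(n^2\log n)$ & --\\\hline
\end{tabular}}
\end{table}

These bounds are asymptotic. The colouring family has at least $s!$ members, and the range searching structure is elaborate, so we claim no speed-up from them at six to ten jets. The stopping rule of Theorem~\ref{th:prune} has no such overhead and remains exact with any exact method inside a round. For top pairs, plain enumeration on $K$ retained pairs tests at most $\binom K2(n-4)(n-5)$ assignments, and Theorem~\ref{th:avg} bounds the expected number of pairs needed by a constant.

\section{Conclusions}

An interpreter can use the structure of a declared objective to avoid enumeration without changing the result. For any fixed number of disjoint candidates of size $r$ tied to a common value, the exact search costs $\Theta(n^r\log n)$ when the coupled variable is an arbitrary user function. For hadronic top quarks, this replaces $\Theta(n^{3k})$ by $O(n^3\log n)$ on every event, and the expected cost is subquadratic in the random model.

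The lower bound concerns tabulated variables, and we do not know whether the special form of the invariant mass permits a subcubic worst case. The random model also ignores correlations among the additional jets. Implementing the method in CutLang and measuring the multiplicity at which it overtakes enumeration are the next steps.

\section*{References}
\begin{thebibliography}{99}
\bibitem{cl1} Sekmen S and Unel G 2018 CutLang: a particle physics analysis description language and runtime interpreter, arXiv:1801.05727
\bibitem{cl} Unel G, Sekmen S and Toon A M 2019 CutLang: a cut-based HEP analysis description language and runtime interpreter, arXiv:1909.10621
\bibitem{cl2} Unel G et al. 2021 CutLang v2: advances in a runtime-interpreted analysis description language for HEP data, arXiv:2101.09031
\bibitem{pres} Ad{\i}g\"uzel A, Sansar A, \c{S}ahan K and Karaca K 2026 Analysis preservation and reproducibility in collider physics, arXiv:2607.19034
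\bibitem{klf} Erdmann J et al. 2014 \emph{Nucl. Instrum. Meth.} A \textbf{748} 18
\bibitem{pairton} Hermansen A, Scheulen C and Golling T 2026 Pairton: iterative reconstruction of short-lived particles, arXiv:2608.14278
\bibitem{spanet} Shmakov A et al. 2022 \emph{SciPost Phys.} \textbf{12} 178
\bibitem{hyper} Birch-Sykes C, Le B, Peters Y, Simpson E and Zhang Z 2025 \emph{Phys. Rev.} D \textbf{111} 032004
\bibitem{monien} Monien B 1985 How to find long paths efficiently \emph{Ann. Discrete Math.} \textbf{25} 239
\bibitem{ayz} Alon N, Yuster R and Zwick U 1995 Color-coding \emph{J. ACM} \textbf{42} 844
\bibitem{koutris} Koutris P, Milo T, Roy S and Suciu D 2014 Answering conjunctive queries with inequalities, arXiv:1412.3869
\bibitem{faq} Abo Khamis M et al. 2018 Functional aggregate queries with additive inequalities, arXiv:1812.09526
\bibitem{fh} Felzenszwalb P F and Huttenlocher D P 2005 \emph{Int. J. Comput. Vis.} \textbf{61} 55; 2012 \emph{Theory Comput.} \textbf{8} 415
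\bibitem{katoh} Katoh N 1992 An $\epsilon$-approximation scheme for combinatorial optimization problems with minimum variance criterion \emph{Discrete Appl. Math.} \textbf{35} 131
\bibitem{sz} Szemer\'edi E 1974 On a problem of Davenport and Schinzel \emph{Acta Arith.} \textbf{25} 213
\bibitem{atallah} Atallah M J 1985 Some dynamic computational geometry problems \emph{Comput. Math. Appl.} \textbf{11} 1171
\bibitem{nss} Naor M, Schulman L J and Srinivasan A 1995 Splitters and near-optimal derandomization \emph{Proc. 36th FOCS} p 182
\bibitem{benor} Ben-Or M 1983 Lower bounds for algebraic computation trees \emph{Proc. 15th STOC} p 80
\bibitem{fagin} Fagin R, Lotem A and Naor M 2003 Optimal aggregation algorithms for middleware \emph{J. Comput. Syst. Sci.} \textbf{66} 614
\bibitem{csw} Chazelle B, Sharir M and Welzl E 1992 Quasi-optimal upper bounds for simplex range searching and new zone theorems \emph{Algorithmica} \textbf{8} 407
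\end{thebibliography}

\end{document}
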